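\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\sink}{in}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\vp}{\varphi}
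\newcommand{\eit}{\tilde e_i}
\newcommand{\fit}{\tilde f_i}
\newcommand{\ejt}{\tilde e_j}
\newcommand{\fjt}{\tilde f_j}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\Oloop}{\overline{\Omega}{}^{\,loop}}
\newcommand{\set}[2]{\left\{#1\,;\,#2\right\}}

\begin{document}

\title[Crystal Bases and One-Dimensional Extensions]
{A Short Proof of the Geometric Construction of $B(\infty)$ for
Quantum Generalized Kac-Moody Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kang, Kashiwara and Schiffmann
which realizes the crystal $B(\infty)$ on the irreducible components of
varieties attached to a quiver with loops. The tensor product rule is
read off from one codimension formula, valid at real and imaginary
vertices alike.
\end{abstract}

\maketitle

\section*{Introduction}

The negative half of the quantum group of a symmetric Kac-Moody algebra
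has a combinatorial skeleton, Kashiwara's crystal $B(\infty)$
(\cite{Kas91}). Lusztig attached to the same algebra a family of
Lagrangian varieties of nilpotent quiver representations (\cite{Lus91}),
and Kashiwara and Saito proved that their irreducible components form a
crystal isomorphic to $B(\infty)$ (\cite{KS97}).

The generalized Kac-Moody algebras of Borcherds (\cite{Bo88}) also have
quantum groups (\cite{Kang95}) and crystals (\cite{JKK,JKKS}). Their
imaginary simple roots correspond to vertices with loops. In \cite{KKS},
Kang, Kashiwara and Schiffmann introduced varieties $\N_\alpha$ on which
half of the loops are regular semisimple, and they proved that
\[
\cB=\coprod_{\alpha}\Irr\N_\alpha\;\cong\;B(\infty).
\]
By a characterization of $B(\infty)$ from \cite{JKKS}, the task is to
show that certain maps $\Psi_i\colon\cB\to\cB\ot B_i$ are strict
embeddings. For real $i$, they refer to the argument of \cite{KS97}. For
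imaginary $i$, they show that $\Psi_i$ commutes with $\ejt$ by means of
two lemmas on the starred operators when $j\ne i$, and of three separate
general position or decomposition arguments when $j=i$. The definition
of the crystal $\cB$ also requires a preliminary study of the quivers
with one vertex.

This paper gives a simpler proof of the whole theorem, including the
case without loops. We work only with the operators $\fit$, and we add
one basis vector to a module at a time. Let $U$ be the largest submodule
of a module $M$ supported at $i$. The ways to add a vector of degree $i$
to $M$, with prescribed eigenvalues, form a vector space. Those which
enlarge $U$ form a subspace of codimension
\[
\vp_i(M)-\vp_i(U).
\]
On the other hand, $\fit$ acts on the second factor of $b\ot b'$ exactly
when $\vp_i(b\ot b')-\vp_i(b')=0$. So if $\Psi_i$ preserves $\vp_i$ at a
component $\La$, then it commutes with $\fit$ at $\La$, and therefore it
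preserves $\vp_i$ at $\fit\La$. This induction replaces the case
analysis, the commutation relations with starred operators, and the
geometric computation of $\vep_i$ in \cite{KS97}. The one-vertex quivers
need no separate treatment. Apart from elementary algebraic geometry, we
use only the formalism of crystals and the characterization of
$B(\infty)$ in \cite{JKKS}. No result on quiver varieties is assumed.

Several ingredients come from earlier work. The stratification and the
inductive proof of equidimensionality go back to \cite[\S12]{Lus91}, and
the maps $\Psi_i$ are those of \cite{KS97,KKS}. Solving the moment map
equation by means of disjoint spectra is an idea of \cite{KKS}. Generic
extensions of components were studied by Crawley-Boevey and Schr\"oer
(\cite{CBS}). For quivers without loops, they are known to give the
Kashiwara operators (\cite{NT,AL}), and the dimension count in our
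Proposition~\ref{prop:f} is close to that of Aizenbud and Lapid
(\cite{AL}). The proof nearest to ours is that of Nandakumar and Tingley
(\cite{NT}), which does not allow loops. They use Crawley-Boevey's
formula for $\dim\operatorname{Ext}^1$ (\cite[Lemma~1]{CB}) to decide
whether a generic extension splits, and then verify six conditions,
taken from \cite{TW}, relating two crystal structures. At a real vertex,
our codimension formula is that same formula. What we add is its form at
an arbitrary vertex and the induction described above. For larger
varieties, which lead to a different kind of crystal, see \cite{Boz}.

Section~1 collects the facts on crystals that we need. In Section~2 we
define the varieties $\N_\alpha$ and prove the codimension formula
(Lemma~\ref{lem:key}). In Section~3 we construct the crystal $\cB$ and
check that it is the crystal of \cite{KKS}. The isomorphism
$\cB\cong B(\infty)$ is proved in Section~4 (Theorem~\ref{thm:main}).

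\section{Abstract Crystals}

Let $I$ be an at most countable set, and let $A=(a_{ij})_{i,j\in I}$ be
a symmetric integer matrix with $a_{ii}\in\{2,0,-2,\dots\}$ and
$a_{ij}\le0$ for $i\ne j$. An index $i$ is \emph{real} if $a_{ii}=2$,
and \emph{imaginary} otherwise. Fix a Borcherds-Cartan datum for $A$,
with weight lattice $P$, linearly independent simple roots $\alpha_i$
and simple coroots $h_i$, so that $\langle h_i,\alpha_j\rangle=a_{ij}$.
Put $Q_+=\sum_i\Z_{\ge0}\alpha_i$. Let $U_q(\g)$ be the associated
quantum generalized Kac-Moody algebra and $B(\infty)$ the crystal of
$U_q^-(\g)$. The material of this section is from \cite{JKKS}.

\begin{defi}
A \emph{crystal} is a set $B$ with maps $\wt\colon B\to P$,
$\vep_i,\vp_i\colon B\to\Z\sqcup\{-\infty\}$ and
$\eit,\fit\colon B\to B\sqcup\{0\}$ $(i\in I)$ such that, for
$b,b'\in B$,
\begin{itemize}
\item[(i)] $\vp_i(b)=\vep_i(b)+\wt_i(b)$, where
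$\wt_i(b)=\langle h_i,\wt(b)\rangle$;
\item[(ii)] $\fit b=b'$ if and only if $b=\eit b'$;
\item[(iii)] if $\fit b=b'$, then $\wt(b')=\wt(b)-\alpha_i$, and
$\vep_i(b')-\vep_i(b)$ is $1$ for real $i$ and $0$ for imaginary $i$;
\item[(iv)] if $\vp_i(b)=-\infty$, then $\eit b=\fit b=0$.
\end{itemize}
A \emph{strict embedding} is an injective map of crystals which
preserves $\wt,\vep_i,\vp_i$ and commutes with $\eit,\fit$ for all $i$.
\end{defi}

Thus $\eit$ is determined by $\fit$, and $\fit$ changes $\vp_i$ by a
constant which is the same in all crystals.

The \emph{elementary crystal} $B_i=\set{b_i(-n)}{n\ge0}$ has
$\wt b_i(-n)=-n\alpha_i$ and $\fit b_i(-n)=b_i(-n-1)$. The number
$\vep_i(b_i(-n))$ is $n$ for real $i$ and $0$ for imaginary $i$, while
$\vep_j=\vp_j=-\infty$ on $B_i$ for $j\ne i$.

The \emph{tensor product} of two crystals is a crystal in which weights
add,
\begin{equation}\label{eq:phi}
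\vp_i(b\ot b')=\max\bigl(\vp_i(b)+\wt_i(b'),\ \vp_i(b')\bigr),
\end{equation}
and $\fit$ acts on the first factor if $\vp_i(b)>\vep_i(b')$ and on the
second otherwise. Adding $\wt_i(b')$ to both sides of this inequality,
we can restate the rule as
\begin{equation}\label{eq:rule}
\fit(b\ot b')=
\begin{cases}
\fit b\ot b'&\text{if }\vp_i(b\ot b')>\vp_i(b'),\\
b\ot\fit b'&\text{if }\vp_i(b\ot b')=\vp_i(b').
\end{cases}
\end{equation}

We state the characterization of $B(\infty)$ with the normalization
$\vep_i(b_0)=0$ made explicit, as in \cite[Proposition~3.2.3]{KS97}.

\begin{thm}[\cite{JKKS}]\label{thm:char}
Let $B$ be a crystal with $\wt(B)\subset-Q_+$, and let $b_0\in B$.
Assume that
\begin{itemize}
\item[(i)] $\wt(b_0)=0$ and $\vep_i(b_0)=0$ for all $i$;
\item[(ii)] every $b\ne b_0$ satisfies $\eit b\ne0$ for some $i$;
\item[(iii)] $B$ admits a strict embedding into $B\ot B_i$ for every $i$.
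\end{itemize}
Then $B$ is isomorphic to $B(\infty)$.
\end{thm}

\section{Quiver Varieties and Extensions}

Let $(I,H)$ be a quiver with a fixed point free involution
$h\mapsto\ol h$ of $H$ reversing the arrows, and choose an orientation
$H=\Omega\sqcup\ol\Omega$. We assume that the number of arrows from $i$
to $j$ is $c_{ij}=2\delta_{ij}-a_{ij}$. So $i$ is imaginary exactly when
it carries a loop. Let $\Oloop$ be the set of loops in $\ol\Omega$, and
let $\sgn$ be $1$ on $\Omega$ and $-1$ on $\ol\Omega$.

\begin{defi}\label{def:module}
By a \emph{module} we mean a finite-dimensional complex vector space
$M=\bigoplus_{i\in I}M_i$ with linear maps
$x_h\colon M_{\out(h)}\to M_{\sink(h)}$ $(h\in H)$ such that
\begin{itemize}
\item[(i)] $M$ has an $I$-graded complete flag stable under all $x_h$,
on whose successive quotients $x_h$ acts by zero unless $h\in\Oloop$;
\item[(ii)] $\mu_i(x):=\sum_{\out(h)=i}\sgn(h)\,x_{\ol h}x_h=0$ for all
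$i\in I$;
\item[(iii)] $x_h$ has no repeated eigenvalue if $h\in\Oloop$.
\end{itemize}
\end{defi}

These conditions pass to subrepresentations and quotients. For
$\alpha=\sum d_i\alpha_i\in Q_+$, fix a graded space
$V_\alpha=\bigoplus V_i$ with $\dim V_i=d_i$. The module structures on
$V_\alpha$ form the variety
\[
\N_\alpha\subset X_\alpha=\bigoplus_{h\in H}\Hom(V_{\out(h)},V_{\sink(h)})
\]
of \cite{KKS}. It is locally closed, since flag varieties are
projective, and it is stable under $GL_\alpha=\prod GL(V_i)$. We put
$D(\alpha)=\frac12\dim X_\alpha=\frac12\sum_{i,j}c_{ij}d_id_j$.

For a module $M$, let $K_i(M)$ be the submodule generated by
$\bigoplus_{k\ne i}M_k$, and let $T_i(M)$ be the largest submodule
contained in $M_i$. Set
\begin{gather*}
\ell_i(M)=\dim M/K_i(M),\qquad \ell_i^*(M)=\dim T_i(M),\\
\wt(M)=-\sum_k(\dim M_k)\alpha_k,\qquad
\vep_i(M)=\begin{cases}\ell_i(M)&\text{if $i$ is real,}\\
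0&\text{if $i$ is imaginary,}\end{cases}
\end{gather*}
and $\vp_i(M)=\vep_i(M)+\wt_i(M)$. Since $K_i(M)$ is spanned by the
images of the paths starting outside $i$, the function $\ell_i$ is upper
semicontinuous. Hence the \emph{strata}
\[
\N_{\alpha,n,i}=\set{M\in\N_\alpha}{\ell_i(M)=n}
\]
are locally closed, and $\N_{\alpha,0,i}$ is open. A nonzero module has
a one-dimensional quotient, so
\begin{equation}\label{eq:cover}
\N_\alpha=\bigcup_{i\in I,\ n>0}\N_{\alpha,n,i}\qquad(\alpha\ne0),
\end{equation}
where only finitely many terms are nonempty.

On the graded dual $M^*$ put $x_h^*=x_{\ol h}^{\,t}$ if $h$ is not a
loop, and $x_h^*=-\sgn(h)\,x_h^t$ if $h$ is a loop. (A loop is not
exchanged with its opposite, because Definition~\ref{def:module} treats
the two differently.) Then $\mu_i(x^*)=\mu_i(x)^t$, and $M^*$ is a
module. After a choice of bases this gives an involution of $\N_\alpha$.
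Taking annihilators, we find
\begin{equation}\label{eq:dual}
K_i(M^*)\cong(M/T_i(M))^*,\qquad \ell_i(M^*)=\ell_i^*(M).
\end{equation}

Now fix a module $M$ and a vertex $i$. An \emph{$i$-extension} of $M$ is
a module $M'=M\oplus\C v$, with $v$ of degree $i$, which contains $M$ as
a submodule. Call a family of scalars $\la=(\la_h)_{h\in H}$
\emph{admissible} if $\la_h$ is not an eigenvalue of $x_h$ on $M_i$ for
the loops $h\in\Oloop$ at $i$, and $\la_h=0$ for all other arrows. The
admissible families form a nonempty open subset of $\C^{c_{ii}/2}$.
Write $x_h^\la=x_h-\la_h$ and consider the maps
\begin{gather*}
M_i\xrightarrow{\ \sigma\ }
\widetilde M:=\bigoplus_{\out(h)=i}M_{\sink(h)}
\xrightarrow{\ \tau\ }M_i,\\
\sigma(m)=(x_h^\la m)_h,\qquad
\tau(y)=\sum_{\out(h)=i}\sgn(h)\,x^\la_{\ol h}\,y_h .
\end{gather*}
Loops enter $\mu_i$ only through commutators, so $\mu_i(x^\la)=\mu_i(x)$
on any representation. In particular $\tau\sigma=0$. Put
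$Z_\la(M)=\Ker\tau$.

For admissible $\la$ and $y\in\widetilde M$, extend the maps $x_h$ to
$M\oplus\C v$ by $x_h^\la v=y_h$, and call the result $M(\la,y)$. It
satisfies conditions (i) and (iii), and $\mu_i(x)v=\tau(y)$. Conversely,
(i) and (iii) force every $i$-extension to be of this form. Thus the
$i$-extensions of $M$ are exactly the $M(\la,y)$ with $\la$ admissible
and $y\in Z_\la(M)$. Every $i$-extension $M'$ of $M$ satisfies
\begin{equation}\label{eq:K}
K_i(M')=K_i(M),\qquad \ell_i(M')=\ell_i(M)+1.
\end{equation}

\begin{lem}\label{lem:key}
Let $\la$ be admissible, and put $U=T_i(M)$.
\begin{itemize}
\item[(a)] $\dim Z_\la(M)=\dim\widetilde M-\dim M_i+\vep_i(M)
=\dim M_i+\vp_i(M)$.
\item[(b)] The $y\in Z_\la(M)$ with $T_i(M(\la,y))\ne U$ form a linear
subspace of codimension $\vp_i(M)-\vp_i(U)$. In particular
$\vp_i(M)\ge\vp_i(U)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If $i$ is real, the image of $\tau$ is $K_i(M)\cap M_i$. If $i$ is
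imaginary, then $x^\la_{\ol h}$ is invertible for a loop $h\in\Omega$ at
$i$, so $\tau$ is onto. In both cases the cokernel of $\tau$ has
dimension $\vep_i(M)$. It remains to note that
$\dim\widetilde M=\sum_jc_{ij}\dim M_j=2\dim M_i+\wt_i(M)$.

(b) We have $T_i(M(\la,y))\cap M=U$. Hence $T_i(M(\la,y))\ne U$ if and
only if $U+\C(v+m)$ is a submodule for some $m\in M_i$, that is,
$y+\sigma(m)\in\widetilde U$. The family $\la$ is also admissible for
$U$, and $Z_\la(U)=Z_\la(M)\cap\widetilde U$. Since $\tau\sigma=0$, the
set in question is $Z_\la(U)+\sigma(M_i)$.

If $\sigma(m)\in\widetilde U$, then $U+\C m$ is a submodule, so $m\in U$.
Therefore $\sigma$ embeds $M_i/U$ into $Z_\la(M)/Z_\la(U)$. By (a),
applied to $M$ and to $U$, the latter space has dimension
$\dim M_i/U+\vp_i(M)-\vp_i(U)$.
\end{proof}

\section{Kashiwara Operators}

Let $\cB=\coprod_{\alpha\in Q_+}\Irr\N_\alpha$ be the set of all
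irreducible components. They are stable under the connected groups
$GL_\alpha$, so it makes sense to say that a module, given up to
isomorphism, lies in $\La\in\cB$. A property of modules holds for
\emph{general} $M\in\La$ if it holds on a dense open subset of $\La$. We
only consider properties invariant under isomorphism. For example, a
general $M\in\La$ lies in no other component. We define $\wt$, $\ell_i$,
$\ell_i^*$, $\vep_i$, $\vp_i$ on $\cB$ by their values at general points.

Fix $i$, $\alpha=\sum d_k\alpha_k$ and $n\ge0$. Identify
$V_{\alpha+\alpha_i}$ with $V_\alpha\oplus\C v$ and put
$G=GL_{\alpha+\alpha_i}$. Let $E$ be the variety of all $(M,\la,y,g)$
with $M\in\N_{\alpha,n,i}$, $\la$ admissible, $y\in Z_\la(M)$ and
$g\in G$. By \eqref{eq:K} we have morphisms
\[
\N_{\alpha,n,i}\xleftarrow{\ p\ }E\xrightarrow{\ \pi\ }
\N_{\alpha+\alpha_i,n+1,i}
\]
sending $(M,\la,y,g)$ to $M$ and to $g\cdot M(\la,y)$. For
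$\La\in\Irr\N_\alpha$ with $\ell_i(\La)=n$, put
$E_\La=p^{-1}(\La\cap\N_{\alpha,n,i})$, and let $\fit\La$ be the closure
of $\pi(E_\La)$ in $\N_{\alpha+\alpha_i}$. In other words,
\begin{equation}\label{eq:f}
\parbox{0.8\textwidth}{$\fit\La$ is the closure of the set of all
$i$-extensions of modules $M\in\La$ with $\ell_i(M)=\ell_i(\La)$.}
\end{equation}

\begin{prop}\label{prop:f}\hfill
\begin{itemize}
\item[(a)] The variety $\N_\alpha$ and its nonempty strata have pure
dimension $D(\alpha)$.
\item[(b)] For $\La\in\cB$, the variety $E_\La$ is irreducible,
$\fit\La$ belongs to $\cB$, and $\ell_i(\fit\La)=\ell_i(\La)+1$. Every
component with $\ell_i>0$ is of the form $\fit\La$.
\end{itemize}
\end{prop}

\begin{proof}
Let $e=n$ if $i$ is real and $e=0$ otherwise. The fiber of $\pi$ over
$M'$ is the set of $g\in G$ such that $gV_\alpha$ is a submodule of
$M'$. The submodules of $M'$ of graded dimension $\alpha$ correspond to
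the stable hyperplanes in the $(n+1)$-dimensional module $M'/K_i(M')$.
For real $i$ these form a projective space $\mathbf P^n$. For imaginary
$i$ there is at least one by Definition~\ref{def:module}\,(i), and there
are finitely many by (iii). The stabilizer of $V_\alpha$ has codimension
$d_i$ in $G$. So $\pi$ is onto, and all its fibers have dimension
\[
s=\dim G-d_i+e.
\]

By Lemma~\ref{lem:key}\,(a), the map $\tau$ has constant rank as $M$ and
$\la$ vary. Hence $E$ is a vector bundle of rank
$\sum_jc_{ij}d_j-d_i+e$ over an open subset of
$\N_{\alpha,n,i}\times\C^{c_{ii}/2}\times G$ which projects onto
$\N_{\alpha,n,i}$. Note that
$\sum_jc_{ij}d_j+c_{ii}/2=D(\alpha+\alpha_i)-D(\alpha)$. It follows that
$E_\La$ is irreducible, and that
\begin{equation}\label{eq:dim}
\dim E_\La=\dim\La+D(\alpha+\alpha_i)-D(\alpha)+s.
\end{equation}

Suppose that (a) holds for $\alpha$. Then the components $\La$ with
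$\ell_i(\La)=n$ cover $\N_{\alpha,n,i}$, so the $E_\La$ cover $E$. By
\eqref{eq:dim} they have dimension $D(\alpha+\alpha_i)+s$. As all fibers
of $\pi$ have dimension $s$, we get
\[
D(\alpha+\alpha_i)\le\dim\pi(E_\La)\le\dim\N_{\alpha+\alpha_i,n+1,i}
=\dim E-s=D(\alpha+\alpha_i).
\]
Thus $\N_{\alpha+\alpha_i,n+1,i}$, if nonempty, has pure dimension
$D(\alpha+\alpha_i)$, and its components are the closures in it of the
sets $\pi(E_\La)$.

Now (a) follows by induction on $\sum d_k$, the case $\alpha=0$ being
trivial. Indeed, we have just treated the strata with $n>0$. Then
\eqref{eq:cover} gives the claim for the whole variety, and hence for
the open strata with $n=0$. Given (a), the above description of the
components of the strata proves (b).
\end{proof}

\begin{prop}\label{prop:string}
Every $\La\in\cB$ can be written uniquely as $\La=\fit^{\,n}\La_0$ with
$\ell_i(\La_0)=0$, and then $n=\ell_i(\La)$. Any property of general
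points of $\La_0$ holds for $K_i(M)$, for general $M\in\La$.
\end{prop}

\begin{proof}
Existence and the value of $n$ follow from Proposition~\ref{prop:f}\,(b).
The last assertion is trivial for $n=0$. It passes from $\La$ to
$\fit\La$ by \eqref{eq:K}: if $O$ is dense and open in
$\La\cap\N_{\alpha,n,i}$, then $\pi(p^{-1}(O))$ is dense and
constructible in $\fit\La$, so it contains a dense open subset. Applying
this assertion to the property of lying in $\La_0$ and in no other
component, we obtain uniqueness.
\end{proof}

Hence $\fit$ is a bijection from $\cB$ onto
$\set{\La}{\ell_i(\La)>0}$. Let $\eit$ be its inverse on this set, and
put $\eit\La=0$ if $\ell_i(\La)=0$. Since $\fit$ raises $\ell_i$ by one,
the maps $\wt,\vep_i,\vp_i,\eit,\fit$ make $\cB$ a crystal.

This is the crystal of \cite[\S3]{KKS}, where our $\ell_i$ and $\vep_i$
are written $\vep_i$ and $\vep_i'$. Indeed, there $\La$ is labelled by
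$n=\ell_i(\La)$ and by the component containing $K_i(M)$ for general
$M\in\La$, and the Kashiwara operators are defined by changing $n$ by
one and keeping that component. By Proposition~\ref{prop:string}, our
operators do the same.

In view of \eqref{eq:dual}, Proposition~\ref{prop:string} has the
following dual form.

\begin{cor}\label{cor:dual}
For each $i\in I$ there is a bijection
\[
\cB\longrightarrow\set{\La\in\cB}{\ell_i^*(\La)=0}\times\Z_{\ge0},
\qquad \La\longmapsto(\ol\La,\ \ell_i^*(\La)),
\]
such that any property of general points of $\ol\La$ holds for
$M/T_i(M)$, for general $M\in\La$. \qed
\end{cor}

\begin{remark}
Although we shall not need it, the construction also shows that
$\N_\alpha$ is Lagrangian for the form
$\omega(x,x')=\sum_h\sgn(h)\Tr(x_{\ol h}x'_h)$. Since $\mu$ is the
moment map, the tangent spaces to the $G$-orbits in $\mu^{-1}(0)$ are
contained in $\Ker d\mu$ and orthogonal to it. So the variable $g$ does
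not contribute to $\pi^*\omega$. Neither does $y$, because $M(\la,y)$ is
block triangular, nor $\la$, because $\la_h=0$ for $h\in\Omega$. Thus
$\pi^*\omega=p^*\omega$ on the smooth part of $E_\La$. By induction and
generic smoothness, every component is isotropic, and it has half the
dimension of $X_\alpha$ by Proposition~\ref{prop:f}.
\end{remark}

\section{Identification with $B(\infty)$}

Fix $i\in I$. By Corollary~\ref{cor:dual}, the map
\[
\Psi_i\colon\cB\longrightarrow\cB\ot B_i,\qquad
\Psi_i(\La)=\ol\La\ot b_i(-\ell_i^*(\La))
\]
is injective and preserves weights. The next lemma is the geometric
counterpart of the rule \eqref{eq:rule}.

\begin{lem}\label{lem:rule}
Let $j\in I$, $\La\in\cB$ and $\Psi_i(\La)=\ol\La\ot b$. Then
$\vp_j(\La)\ge\vp_j(b)$, and
\[
\Psi_i(\fjt\La)=
\begin{cases}
\fjt\ol\La\ot b&\text{if }\vp_j(\La)>\vp_j(b),\\
\ol\La\ot\fjt b&\text{if }\vp_j(\La)=\vp_j(b).
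\end{cases}
\]
\end{lem}

\begin{proof}
Put $\La'=\fjt\La$. Form the variety $E_\La$ at the vertex $j$. For a
point $(M,\la,y,g)$ of it, write $M'=M(\la,y)$ and $U=T_i(M)$. The
variety $E_\La$ is irreducible and dominates both $\La$ and $\La'$. So,
by Corollary~\ref{cor:dual}, it has a dense open subset $O$ on which
\begin{itemize}
\item[(1)] $\dim U=\ell_i^*(\La)$, $M/U\in\ol\La$ and
$\ell_j(M/U)=\ell_j(\ol\La)$;
\item[(2)] $M'/T_i(M')$ lies in $\ol{\La'}$ and in no other component.
\end{itemize}

If $j\ne i$, then $\vp_j(b)=-\infty$, and $T_i(M')=U$ because
$M'_i=M_i$. If $j=i$, fix $M,\la,g$ coming from a point of $O$, so that
the $y$ with $(M,\la,y,g)\in O$ form a dense open subset of $Z_\la(M)$.
We have $\vp_i(M)=\vp_i(\La)$ and $\vp_i(U)=\vp_i(b)$, and
Lemma~\ref{lem:key}\,(b) applies. For any $j$ we conclude that
$\vp_j(\La)\ge\vp_j(b)$, and that there is a point of $O$ with
$T_i(M')=U$ if the inequality is strict, and with $T_i(M')\ne U$ if it
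is an equality.

If $T_i(M')=U$, then $M'/T_i(M')$ is a $j$-extension of $M/U$. It lies
in $\fjt\ol\La$ by (1) and \eqref{eq:f}, so $\ol{\La'}=\fjt\ol\La$ by
(2). If $T_i(M')\ne U$, then $M'=M+T_i(M')$ and $M'/T_i(M')\cong M/U$,
so $\ol{\La'}=\ol\La$. In either case the second factor of
$\Psi_i(\La')$ is determined by its weight.
\end{proof}

\begin{thm}\label{thm:embedding}
For every $i\in I$, the map $\Psi_i$ is a strict embedding.
\end{thm}

\begin{proof}
Fix $j\in I$ and write $\Psi_i(\La)=\ol\La\ot b$. We prove
\begin{equation}\label{eq:two}
\vp_j(\Psi_i(\La))=\vp_j(\La),\qquad
\Psi_i(\fjt\La)=\fjt\Psi_i(\La)
\end{equation}
by induction on $\ell_j(\La)$. The first equality implies the second, as
one sees by comparing Lemma~\ref{lem:rule} with \eqref{eq:rule}. The two
together imply the first equality for $\fjt\La$, because $\fjt$ changes
$\vp_j$ by the same constant in both crystals. So it suffices to check
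the first equality when $\ell_j(\La)=0$. The condition $K_j(M)=M$ passes
to quotients, so in this case $\ell_j(\ol\La)=0$ as well. Hence
\[
\vp_j(\ol\La)+\wt_j(b)=\wt_j(\La)=\vp_j(\La)\ge\vp_j(b)
\]
by Lemma~\ref{lem:rule}, and \eqref{eq:phi} gives the claim. This proves
\eqref{eq:two}. As $\Psi_i$ preserves $\wt$ and $\vp_j$, it also
preserves $\vep_j$.

Commutation with $\ejt$ is now formal. If $\ell_j(\La)>0$, apply
\eqref{eq:two} to $\ejt\La$. If $\ell_j(\La)=0$, we must show that
$\Psi_i(\La)$ is not of the form $\fjt(\La_1\ot b_1)$. Suppose it is.
Since $\ell_j(\ol\La)=0$, the operator $\fjt$ acts on the second factor,
so $\La_1=\ol\La$. By Corollary~\ref{cor:dual},
$\La_1\ot b_1=\Psi_i(\La_2)$ for some $\La_2\in\cB$. Then
$\La=\fjt\La_2$ by \eqref{eq:two} and the injectivity of $\Psi_i$, which
contradicts $\ell_j(\La)=0$.
\end{proof}

We arrive at the theorem of Kang, Kashiwara and Schiffmann.

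\begin{thm}\label{thm:main}
The crystal $\cB=\coprod_{\alpha\in Q_+}\Irr\N_\alpha$ is isomorphic to
$B(\infty)$.
\end{thm}

\begin{proof}
We apply Theorem~\ref{thm:char}, taking for $b_0$ the point $\N_0$.
Clearly $\wt(\cB)\subset-Q_+$ and (i) holds. Condition (ii) follows from
\eqref{eq:cover}, and (iii) is Theorem~\ref{thm:embedding}.
\end{proof}

\begin{example}
Let $I=\{i,j\}$, and let $H$ consist of an arrow $h\colon i\to j$, its
opposite, and $2t$ loops at $i$. Write $\one=\N_0$. A general module
$M\in\fjt\fit\one$ has $M_i=M_j=\C$, $x_h=0$ and $x_{\ol h}\ne0$. Thus
$U=T_i(M)=M_i$ and $\Psi_i(\fjt\fit\one)=\fjt\one\ot b_i(-1)$. The
subspace in Lemma~\ref{lem:key}\,(b) is given by $y_h=0$.

If $t=0$, the equation $\tau(y)=0$ forces $y_h=0$, in agreement with
$\vp_i(M)=\vp_i(U)=-1$. If $t>0$, a loop term of $\tau$ can compensate
for any value of $y_h$, in agreement with $\vp_i(M)=2t-1$ and
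$\vp_i(U)=2t-2$. Accordingly,
\[
\Psi_i(\fit\fjt\fit\one)=
\begin{cases}
\fjt\one\ot b_i(-2)&\text{if }t=0,\\
\fit\fjt\one\ot b_i(-1)&\text{if }t>0.
\end{cases}
\]
\end{example}

\end{document}
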